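\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}

\renewcommand{\a}{\alpha}
\newcommand{\g}{\gamma}
\renewcommand{\O}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Topological generation and subgroups of maximal rank]{Topological generation of exceptional groups \\ via subgroups of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

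\begin{abstract}
Let $G$ be a simple algebraic group of exceptional type over an algebraically closed field that is not algebraic over a finite field. Burness, Gerhardt and Guralnick proved that in any product of at least five non-central conjugacy classes of $G$ (at least four for $G_2$), the tuples generating a Zariski dense subgroup form a dense subset. We give a short proof that treats all characteristics at once and uses no classification of maximal subgroups or of conjugacy classes. First we show, for an arbitrary simple algebraic group, that only subgroups of maximal rank need to be considered. We then bound the fixed point spaces for these subgroups by counting roots.
\end{abstract}


\maketitle

\section{Introduction}\label{s:intro}

This paper concerns the generation of Zariski dense subgroups by elements from prescribed conjugacy classes. Let $G$ be a simple algebraic group over an algebraically closed field $k$ of characteristic $p \geqs 0$, and let $C_1, \ldots, C_t$ be non-central conjugacy classes of $G$. Following \cite{BGG}, we write $G(x)$ for the closure of the subgroup generated by the entries of a tuple $x$, and we put
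\[
\O = C_1 \times \cdots \times C_t, \qquad \Delta = \{x \in \O \,:\, G(x) = G\}.
\]
If $k$ is algebraic over a finite field, then every $G(x)$ is finite and $\Delta$ is empty.

Over the remaining fields, Gerhardt \cite{Ge} determined when $\Delta$ is nonempty for ${\rm SL}_n(k)$, and symplectic and orthogonal groups are studied in \cite{BGG2}. For the exceptional groups, the central result is the following theorem of Burness, Gerhardt and Guralnick \cite[Theorem 7]{BGG}, of which we give a new proof. Throughout, we set
\[
c = \left\{\begin{array}{ll} 4 & \mbox{if $G$ has type $G_2$} \\ 5 & \mbox{if $G$ has type $F_4$, $E_6$, $E_7$ or $E_8$.} \end{array}\right.
\]

\begin{theorem}[\cite{BGG}]\label{t:main}
Suppose that $G$ is of exceptional type and that $k$ is not algebraic over a finite field. If $t \geqs c$, then $\Delta$ is dense in $\O$.
\end{theorem}

\begin{remk}
The constant $c$ cannot be lowered, for the following reason (see \cite[Theorem 3.22]{BGG}). For $G$ simply connected of type $G_2, F_4, E_6, E_7, E_8$, let $V$ be a dual Weyl module of dimension $7, 26, 27, 56, 248$, respectively. Then $G$ fixes no nonzero vector in $V$. The fixed space of a long root element has codimension $2, 6, 6, 12, 58$ in characteristic $0$, and this codimension cannot increase on reduction modulo $p$. So any $c-1$ long root elements fix a common nonzero vector.
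\end{remk}

The proof in \cite{BGG} runs through the maximal closed subgroups of positive dimension, as classified by Liebeck and Seitz \cite{LS}. For each one, it bounds the dimensions of fixed point spaces using the estimates of Lawther, Liebeck and Seitz \cite{LLS} and Lawther's tables of unipotent classes \cite{La1, La2}. Finite subgroups are excluded separately, by a theorem of Guralnick, Malle and Tiep \cite{GMT} together with general results on the density of $\Delta$. Burness's refinement for unipotent classes \cite{Bur} follows the same route.

We use none of these results, and instead deduce Theorem \ref{t:main} from the two theorems below. The first holds for all types. Say that a closed subgroup has \emph{maximal rank} if it contains a maximal torus of $G$, and define
\[
\Gamma = \{x \in \O \,:\, \mbox{$G(x)$ lies in no proper closed subgroup of maximal rank}\}.
\]

\begin{theorem}\label{t:red}
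Suppose that $G$ is simply connected and that $k$ is not algebraic over a finite field. If $\Gamma$ contains a nonempty open subset of $\O$, then $\Delta$ is dense in $\O$.
\end{theorem}

The idea is that a tuple in $\Gamma$ fixes no nonzero vector in the coadjoint module. This forces the product map $\O \to G$ to be dominant, so we can arrange for $x_1 \cdots x_t$ to generate a dense subgroup of a maximal torus. In this way the finite subgroups, and all other subgroups of smaller rank, disappear from the problem.

For a closed subgroup $M$ and an element $g \in G$, let $X(g)$ be the variety of fixed points of $g$ on $X = G/M$. We regard the empty set as having infinite codimension.

\begin{theorem}\label{t:fix}
Suppose that $G$ is simply connected of exceptional type. Let $M$ be a proper closed subgroup of maximal rank such that either $M$ is parabolic or $M^0$ is reductive, and set $X = G/M$. Then for every non-central $g \in G$,
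\[
\codim X(g) > \frac{1}{c}\dim X.
\]
\end{theorem}

This inequality also follows from the case analysis behind \cite[Theorem 6]{BGG}, which gives sharp constants for the maximal subgroups. We do not need those constants, and we obtain Theorem \ref{t:fix} from a single inequality for root systems (Lemma \ref{l:roots}).

\begin{remk}
Several ingredients come from earlier work.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(a)] The dimension count in Section \ref{ss:main} is that of \cite[Lemma 2.4]{Ge} and \cite[Theorem 5]{BGG}. Bounding fixed point spaces by passing to root elements and counting roots is a theme of \cite{LLS}.
\item[(b)] The differential in Lemma \ref{l:dom} goes back to Weil \cite{We}, and it is a standard tool in the Deligne--Simpson problem (see \cite{Ko}). Breuillard, Green, Guralnick and Tao \cite{BGGT} use dominant word maps on $G \times G$ to produce subgroups of maximal rank.
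\item[(c)] The description of closed coadjoint orbits in Lemma \ref{l:coad} is essentially due to Kac and Weisfeiler \cite{KW}, and the inequality \eqref{e:st} is Steinberg's \cite{St2}.
\end{itemize}
We include proofs of the facts we use from this list. Beyond the basic structure theory in \cite{Bo}, we quote three general theorems, due to Borel and Tits, to Kempf and to Steinberg. Each is stated where it is needed.
\end{remk}

The paper is organized as follows. Theorem \ref{t:red} is proved in Section \ref{s:top}. In Section \ref{s:fix} we prove Theorem \ref{t:fix} and then deduce Theorem \ref{t:main}.

\section{Topological generation}\label{s:top}

From now on $G$ is simply connected, with center $Z$. Fix a maximal torus $T$ and a Borel subgroup $B = TU$ with unipotent radical $U$. Let $\Phi$ be the root system, $W$ the Weyl group and $U_\a$ the root subgroup for $\a \in \Phi$. Write $\fg = \Lie(G)$, and choose root vectors $e_\a$ so that $h_\a = [e_\a, e_{-\a}]$ is the derivative of the coroot $\a^\vee$. Since $G$ is simply connected, the $h_\a$ are nonzero and they span $\Lie(T)$.

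Let $\M$ be the set of proper closed subgroups $M$ containing $T$ such that either $M$ is parabolic or $M^0$ is reductive.

\begin{lem}\label{l:finite}
The set $\M$ is finite, and every proper closed subgroup of maximal rank lies in a conjugate of a member of $\M$.
\end{lem}

\begin{proof}
Let $H$ be a proper closed subgroup containing $T$. Then $H^0$ is generated by $T$ and the root subgroups it contains \cite[13.20]{Bo}, and $H = H^0N_H(T)$ by the conjugacy of maximal tori. As $\Phi$ and $W$ are finite, there are only finitely many such $H$. By a theorem of Borel and Tits \cite{BT}, the normalizer of a nontrivial closed connected unipotent subgroup of $G$ lies in a proper parabolic subgroup. So if $H^0$ is not reductive, then $H$ lies in a parabolic member of $\M$.
\end{proof}

\begin{lem}\label{l:coad}
The stabilizer $G_\xi$ of a nonzero vector $\xi \in \fg^*$ lies in a proper closed subgroup of maximal rank.
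\end{lem}

\begin{proof}
Kempf \cite[Theorem 3.4 and Corollary 3.5]{Ke} proved that if a vector in a finite dimensional rational $G$-module has a non-closed orbit, then its stabilizer lies in a proper parabolic subgroup. So we may assume that the orbit $G\xi$ is closed.

Let $A \subseteq \fg^*$ be the annihilator of $\Lie(U)$. This is the sum of the weight spaces for the weights in $\Phi^+ \cup \{0\}$. It is $B$-stable and $G/B$ is complete, so $GA$ is closed. Choose $\eta \in \fg^*$ of weight zero with $\eta(h_\a) \ne 0$ for all $\a \in \Phi$. Then $e_{-\a}\eta$ has weight $-\a$, and it is nonzero because
\begin{equation}\label{e:eta}
(e_{-\a}\eta)(e_\a) = \eta(h_\a).
\end{equation}
Hence $A + \fg\eta = \fg^*$, so the action map $G \times A \to \fg^*$ has surjective differential at $(1,\eta)$. Thus $GA$ is dense as well as closed, and $GA = \fg^*$.

We may therefore assume that $\xi \in A$. Applying a regular dominant cocharacter of $T$ and taking the limit, we see that the weight zero component of $\xi$ lies in the closed orbit $G\xi$. So we may assume that $\xi$ has weight zero, and then $T \leqs G_\xi$. Finally, $\xi(h_\a) \ne 0$ for some $\a$, so $e_{-\a}\xi \ne 0$ as in \eqref{e:eta}, and thus $G_\xi \ne G$.
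\end{proof}

\begin{lem}\label{l:dom}
If $\Gamma$ is nonempty, then the product map $\mu:\O \to G$ is dominant.
\end{lem}

\begin{proof}
Take $x = (x_1, \ldots, x_t) \in \Gamma$ and put $a_0 = 1$ and $a_i = x_1 \cdots x_i$. The morphism
\[
G^t \to G, \qquad (y_1, \ldots, y_t) \mapsto (y_1x_1y_1^{-1}) \cdots (y_tx_ty_t^{-1})\,a_t^{-1}
\]
restricts on the $i$th factor to $y \mapsto (a_{i-1}ya_{i-1}^{-1})(a_iy^{-1}a_i^{-1})$. So its differential at the identity is
\[
(v_1, \ldots, v_t) \mapsto \sum_{i=1}^t \big(\Ad(a_{i-1}) - \Ad(a_i)\big)v_i.
\]
Suppose $\xi \in \fg^*$ vanishes on the image. Then $\xi \circ \Ad(a_{i-1}) = \xi \circ \Ad(a_i)$ for all $i$, so every $a_i$ fixes $\xi$ and $G(x) \leqs G_\xi$. Since $x \in \Gamma$, Lemma \ref{l:coad} gives $\xi = 0$. Therefore the differential is surjective, and $\mu$ is dominant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:red}]
Let $D$ be the set of $g \in G$ such that $\overline{\la g \ra}$ is a maximal torus. We claim that $D$ is dense in $G$. The field $k$ contains $\mathbb{Q}$ or a rational function field over $\mathbb{F}_p$, so by unique factorization $k^*$ has infinitely many multiplicatively independent elements. Choose $s \in T \cong (k^*)^{\dim T}$ with multiplicatively independent coordinates. If $j \ne 0$, then no nontrivial character of $T$ is trivial on $s^j$, so $\overline{\la s^j \ra} = T$. These powers $s^j$ are dense in $T$, and the conjugates of $T$ have dense union in $G$, so the claim follows.

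Since $\O$ is irreducible, it suffices to show that $\Delta$ meets every nonempty open subset $O$ of $\O$ with $O \subseteq \Gamma$. By Lemma \ref{l:dom}, $\mu(O)$ contains a nonempty open subset of $G$, so $\mu(x) \in D$ for some $x \in O$. Then $G(x)$ has maximal rank, and $x \in \Gamma$ forces $G(x) = G$.
\end{proof}

\section{Fixed point spaces}\label{s:fix}

In this section $G$ is of exceptional type. Fix a $W$-invariant inner product $(\;,\,)$ on $\mathbb{R}\Phi$.

\subsection{Root subsystems}\label{ss:roots}

A \emph{subsystem} of $\Phi$ is a subset, possibly empty, that is stable under the reflections in its own members. It need not be additively closed. It is a root system in its own right, so if it contains non-proportional roots $\g$ and $\delta$, then it contains $\g+\delta$ when $(\g,\delta)<0$ and $\g-\delta$ when $(\g,\delta)>0$.

\begin{lem}\label{l:roots}
Let $\Psi$ be a proper subsystem of $\Phi$ and let $\a \in \Phi$. Then the proportion of roots in $\Phi \setminus \Psi$ that are not orthogonal to $\a$ is greater than $2/c$.
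\end{lem}

\begin{proof}
In type $G_2$ we have $|\Phi \setminus \Psi| \geqs 6$ and only two roots are orthogonal to $\a$, so the proportion is at least $2/3$. Now assume $c=5$. We may take $\a$ to be long, passing to the dual root system in type $F_4$ if necessary. For $S \subseteq \Phi$, put
\[
n(S) = |\{\g \in S \,:\, (\g,\a)>0\}|, \qquad f(S) = 5n(S) - |S|.
\]
Since $\Phi \setminus \Psi$ is closed under negation, the assertion is that $f(\Psi)<f(\Phi)$.

The following table gives the values for an irreducible root system $S$ containing $\a$ as a long root. The row $\a^\perp$ is the type of the system of roots in $S$ orthogonal to $\a$, and $n(S)$ is half the number of remaining roots.
\[
\begin{array}{ccccccccc} \hline
S & A_m & B_m & C_m & D_m & F_4 & E_6 & E_7 & E_8 \\ \hline
|S| & m(m+1) & 2m^2 & 2m^2 & 2m(m-1) & 48 & 72 & 126 & 240 \\
\a^\perp & A_{m-2} & A_1B_{m-2} & C_{m-1} & A_1D_{m-2} & C_3 & A_5 & D_6 & E_7 \\
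n(S) & 2m-1 & 4m-5 & 2m-1 & 4m-7 & 15 & 21 & 33 & 57 \\
f(S) & \leqs 15 & \leqs 25 & \leqs 7 & \leqs 25 & 27 & 33 & 39 & 45 \\ \hline
\end{array}
\]

First assume $\a \in \Psi$, and let $S$ be the irreducible component of $\Psi$ containing $\a$. Then $f(\Psi) \leqs f(S)$. Either $S$ is classical, or $S = E_m$ and $\Phi = E_r$ with $m<r$. In both cases the table gives $f(S)<f(\Phi)$.

Now assume $\a \not\in \Psi$, so $\la \g, \a^\vee \ra \in \{0,\pm 1\}$ for all $\g \in \Psi$. Two roots in $\Psi$ that pair to $1$ with $\a^\vee$ cannot have negative inner product, since their sum would lie in $\Psi$ and pair to $2$. We claim that
\begin{equation}\label{e:ind}
|\Psi| \geqs 4n(\Psi) - 2\rank \Psi,
\end{equation}
and we argue by induction on the rank. We may assume $n(\Psi)>0$. Among the roots counted by $n(\Psi)$, choose $\delta$ of maximal length, and let $\g_1, \ldots, \g_d$ be the others that are not orthogonal to $\delta$. Then $(\g_i,\delta)>0$, so $\g_i - \delta \in \Psi$. This root is orthogonal to $\a$, and $(\g_i-\delta,\delta)<0$ by the choice of $\delta$. Hence $\pm\delta$, $\pm\g_i$ and $\pm(\g_i-\delta)$ are $4d+2$ distinct roots of $\Psi$ outside the subsystem $\Psi' = \Psi \cap \delta^\perp$. Since $n(\Psi') = n(\Psi)-d-1$ and $\rank\Psi' < \rank\Psi$, the claim for $\Psi'$ gives \eqref{e:ind}.

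It follows that $f(\Psi) \leqs n(\Psi)+2\rank\Phi$. In type $F_4$ this is at most $14+8<27$. In type $E_r$, the roots pairing to $1$ with $\a^\vee$ fall into pairs $\{\g,\a-\g\}$ with negative inner product, and $\Psi$ contains at most one root from each pair. So $n(\Psi) \leqs (n(\Phi)-1)/2$, and $f(\Psi) \leqs 22, 30, 44$ for $r = 6,7,8$, respectively. In each case $f(\Psi)<f(\Phi)$.
\end{proof}

\subsection{Tangent spaces}\label{ss:tan}

If $V$ is a finite dimensional rational module for an algebraic group $H$ and $g \in H$, then we write
\[
\rho(g,V) = \dim\,(g-1)V
\]
for the codimension of the fixed space of $g$. Matrix rank is lower semicontinuous, so $\rho(g,V) \geqs \rho(h,V)$ for all $h$ in the closure of the class $g^H$. For $\a \in \Phi$, put $G_\a = \la T, U_\a, U_{-\a} \ra$.

\begin{lem}\label{l:sl2}
Let $V$ be a finite dimensional rational $G_\a$-module and let $h \in G_\a \setminus Z(G_\a)$. Then $\rho(h,V)$ is at least half the number of weights of $V$, counted with multiplicity, that are not orthogonal to $\a$.
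\end{lem}

\begin{proof}
Let $V_+$ and $V_-$ be the sums of the weight spaces $V_\g$ with $(\g,\a)>0$ and $(\g,\a)<0$, respectively. Then $TU_\a$ stabilizes $V_+$, and a representative $n_\a \in G_\a$ of the reflection in $\a$ interchanges $V_+$ and $V_-$. The group $G_\a$ acts $2$-transitively on its Borel subgroups, with kernel $Z(G_\a)$. So after conjugating $h$ we may assume that it moves $TU_\a$ to $TU_{-\a}$, which means that $h \in n_\a TU_\a$. Then $hV_+ = V_-$, so $h$ fixes no nonzero vector in $V_+$. Therefore $\rho(h,V) \geqs \dim V_+ = \dim V_-$.
\end{proof}

\begin{lem}\label{l:deg}
Let $L$ be a closed subgroup containing $T$ such that $L^0$ is reductive, with root system $\Psi$. If $g \in L \setminus Z$, then the closure of $g^L$ contains an element $h \not\in Z$ such that one of the following holds:
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] $h \in G_\a \setminus Z(G_\a)$ for some $\a \in \Psi$;
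\item[{\rm (ii)}] $h \in N_L(T) \setminus L^0$;
\item[{\rm (iii)}] $h \in T$ and $\g(h) = 1$ for all $\g \in \Psi$.
\end{itemize}
\end{lem}

\begin{proof}
Let $B_1 = TU_1$ be a Borel subgroup of $L^0$, with unipotent radical $U_1$ and positive system $\Psi^+$. By Steinberg \cite[Theorem 7.2]{St1}, every automorphism of a connected linear algebraic group stabilizes some Borel subgroup, so we may assume that $g$ normalizes $B_1$. The maximal tori of $B_1$ are conjugate under $U_1$, so $g = au$, where $a \in L$ normalizes both $T$ and $B_1$, and $u \in U_1$. Write $u = \prod_{\g \in R}u_\g$ with $R \subseteq \Psi^+$ and $1 \ne u_\g \in U_\g$.

Suppose $a \not\in Z$. The cocharacter $\lambda = \sum_{\g \in \Psi^+}\g^\vee$ is centralized by $a$ and pairs positively with each root in $\Psi^+$. Hence $\lambda(s)g\lambda(s)^{-1}$ tends to $a$ as $s \to 0$, and we take $h=a$. If $a \not\in L^0$, then (ii) holds. Otherwise $a \in N_{B_1}(T) = T$, and (i) or (iii) holds.

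Now suppose $a \in Z$, so $R$ is nonempty. Since $R$ lies in an open half-space, the cone it spans has an extremal ray. This ray contains a unique root $\a \in R$, and there is a cocharacter $\lambda$ of $T$ that pairs to zero with $\a$ and positively with the rest of $R$. Then $\lambda(s)g\lambda(s)^{-1}$ tends to $h = au_\a$, which satisfies (i).
\end{proof}

When $L=G$, only case (i) can occur. So Lemma \ref{l:sl2}, together with Lemma \ref{l:roots} for the empty subsystem, gives
\begin{equation}\label{e:adj}
\rho(g,\fg) > |\Phi|/c \quad \mbox{for all $g \in G \setminus Z$.}
\end{equation}

\begin{prop}\label{p:tan}
Let $M \in \M$, let $Q$ be the unipotent radical of $M^0$ and set $V = \fg/\Lie(M)$. Then $\rho(g,V) > (\dim V)/c$ for all $g \in M \setminus ZQ$.
\end{prop}

\begin{proof}
Write $M = QL$, where $L=M$ if $Q=1$, and $L$ is the Levi factor containing $T$ if $M$ is parabolic. The root system $\Psi$ of $L^0$ is a proper subsystem of $\Phi$. Let $S$ be the set of weights of $T$ on $V$; each has multiplicity one. If $Q=1$ then $\Phi \setminus \Psi = S$, and otherwise $\Phi \setminus \Psi$ is the disjoint union of $S$ and $-S$. In both cases,
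\begin{equation}\label{e:sym}
\frac{|R \cap S|}{|S|} = \frac{|R|}{|\Phi \setminus \Psi|} \quad \mbox{whenever $R = -R \subseteq \Phi \setminus \Psi$.}
\end{equation}
For $\a \in \Phi$, let $S_\a$ be the set of roots in $S$ that are not orthogonal to $\a$. By \eqref{e:sym} and Lemma \ref{l:roots}, we have $|S_\a|/2 > |S|/c$.

Write $g = ql$ with $q \in Q$ and $l \in L \setminus Z$. Some cocharacter of $Z(L)$ contracts $Q$ to the identity, so $l$ lies in the closure of $g^M$. It therefore suffices to show that $\rho(h,V)>|S|/c$ for each element $h$ in the conclusion of Lemma \ref{l:deg}.

In case (i) we have $G_\a \leqs L$, and Lemma \ref{l:sl2} gives $\rho(h,V) \geqs |S_\a|/2$.

In case (ii), the image $w$ of $h$ in $W$ is nontrivial, so it fixes no regular vector in $\mathbb{R}\Phi$. Its fixed space is thus covered by the finitely many root hyperplanes, and so lies in one of them, say $\a^\perp$. Hence $w$ moves every root in $S_\a$. Now $h$ permutes the weight spaces of $V$. On the span of a cycle of length $d \geqs 2$ it has a fixed space of dimension at most $1$, so this cycle contributes at least $d-1 \geqs d/2$ to $\rho(h,V)$. Again $\rho(h,V) \geqs |S_\a|/2$.

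In case (iii), the set $R = \{\g \in \Phi \,:\, \g(h) \ne 1\}$ lies in $\Phi \setminus \Psi$, and $|R| = \rho(h,\fg) > |\Phi|/c$ by \eqref{e:adj}. So \eqref{e:sym} gives $\rho(h,V) = |R \cap S| > |S|/c$.
\end{proof}

\subsection{Proof of Theorem \ref{t:fix}}\label{ss:fix}

We may assume that $M \in \M$, and that $B \leqs M$ if $M$ is parabolic. Define $Q$ and $V$ as in Proposition \ref{p:tan}. Then $X(g)$ consists of the cosets $yM$ with $y^{-1}gy \in M$, and we consider the closed subset
\[
Y = \{yM \in X \,:\, y^{-1}gy \in ZQ\}.
\]
At a point $yM \in X(g)$, the element $g$ acts on the tangent space of $X$ as $y^{-1}gy$ acts on $V$, and it fixes the tangent space of $X(g)$ pointwise. So Proposition \ref{p:tan} shows that $X(g) \setminus Y$ has codimension greater than $(\dim X)/c$.

It remains to prove the same bound for $Y$, which we may assume is nonempty. Then $Q \ne 1$, so $M$ is parabolic, and $g = zu$ with $z \in Z$ and $u \ne 1$ unipotent. Let $\mathcal{B}_u$ be the variety of fixed points of $u$ on $G/B$ and put $N = \dim G/B = |\Phi|/2$. We recall the proof of Steinberg's inequality
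\begin{equation}\label{e:st}
\dim u^G + 2\dim \mathcal{B}_u \leqs 2N.
\end{equation}
Consider the triples $(v,B',B'')$ in which $B'$ and $B''$ are Borel subgroups and $v \in B' \cap B''$ is unipotent. The pairs $(B',B'')$ in relative position $w \in W$ form a variety of dimension $N+\ell(w)$, and for each pair the possible $v$ form a group of dimension $N-\ell(w)$. So the variety of triples has dimension $2N$. The triples with $v \in u^G$ form a subvariety whose dimension is the left side of \eqref{e:st}, and the inequality follows.

If $yM \in Y$, then $y^{-1}uy \in Q \leqs B$. Hence the full preimage of $Y$ in $G/B$ lies in $\mathcal{B}_u$. Moreover, $\dim u^G \geqs \rho(u,\fg)$, since $u$ fixes $\Lie(C_G(u))$ pointwise. By \eqref{e:st} and \eqref{e:adj}, we conclude that
\[
\codim Y \geqs N - \dim\mathcal{B}_u \geqs \frac{1}{2}\dim u^G > \frac{N}{c} \geqs \frac{\dim X}{c}.
\]
This completes the proof of Theorem \ref{t:fix}. \qed

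\subsection{Proof of Theorem \ref{t:main}}\label{ss:main}

Each non-central class of a simple algebraic group is the image of a non-central class in its simply connected cover, and the covering map preserves density. So there is no loss in assuming, as we have done, that $G$ is simply connected.

Fix $g_i \in C_i$ for each $i$. For $M \in \M$, set $X = G/M$ and consider the variety
\[
I_M = \{(y_1, \ldots, y_t, \omega) \in G^t \times X \,:\, \mbox{$y_i^{-1}\omega \in X(g_i)$ for all $i$}\}.
\]
For fixed $\omega$, all fibers of the map $G \to X$, $y \mapsto y^{-1}\omega$ have the same dimension. So the fiber of $I_M$ over $\omega$ has codimension $\sum_i \codim X(g_i)$ in $G^t$. Since $t \geqs c$, Theorem \ref{t:fix} shows that this sum exceeds $\dim X$, whence $\dim I_M < \dim G^t$.

As $\M$ is finite, some nonempty open subset $O$ of $G^t$ misses the projection of every $I_M$. If $(y_1, \ldots, y_t) \in O$, then the elements $y_ig_iy_i^{-1}$ have no common fixed point on $G/M$ for any $M \in \M$. By Lemma \ref{l:finite}, the tuple $(y_1g_1y_1^{-1}, \ldots, y_tg_ty_t^{-1})$ therefore lies in $\Gamma$. These tuples form the image of $O$ under a surjective morphism $G^t \to \O$, so $\Gamma$ contains a nonempty open subset of $\O$. By Theorem \ref{t:red}, $\Delta$ is dense in $\O$. \qed

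\end{document}
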